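\documentclass[aps,pra,onecolumn,notitlepage,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}

\title{Nonadiabatic geometric gates in superconducting nanocircuits:
optimal suppression of calibration errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nonadiabatic geometric gates in a Josephson charge qubit can be protected
simultaneously against unknown static errors in the two Josephson energies,
the charging energy and the flux bias. We prove that a gate error $\epsilon$,
uniform over a fixed window of these parameters, is reached with bounded
fields in a time of order $\ln(1/\epsilon)$, and that this order is optimal.
The construction works for every finite-dimensional controllable system whose
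control Hamiltonians can be reversed in sign, and for any finite number of
identifiable errors. It needs no error-free control and no correlation among
the errors. Conditional gates are included when the couplings are reversible.
\end{abstract}

\pacs{03.67.Lx, 03.67.Pp, 85.25.Cp, 03.65.Vf}
\maketitle

Geometric phases have long been considered as a way of making quantum gates
insensitive to imperfect control~\cite{Zanardi}. Adiabatic schemes were put
forward for nuclear spins~\cite{Jones} and for Josephson charge
qubits~\cite{Falci}, and faster schemes based on the Aharonov-Anandan (AA)
phase~\cite{AA} soon followed~\cite{Wang}. For the charge qubit, Zhu and
Wang~\cite{Zhu} found that a nonadiabatic gate with zero dynamical phase takes
about $4\tau_0$, where $\tau_0$ is the Josephson time, while an adiabatic one
takes hundreds of $\tau_0$. They also suggested that such gates may be fault
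tolerant. Their pulses, however, are tuned to the exact circuit parameters. One
may thus ask how much time a geometric gate needs when these parameters are
known only roughly.

Many robust geometric gates have since been designed~\cite{Review}. Recent ones
cancel amplitude and detuning errors to a low fixed order, with an infidelity
of sixth order in Ref.~\cite{Xu}; see also Refs.~\cite{Ding,Tonchev}. Composite
pulses reach arbitrary order~\cite{Brown}, and they extend to several qubits
when one control is exact or two controls share the same error~\cite{Tomita}.
Concatenated sequences handle more general errors at a cost exponential in the
order~\cite{KLV}, and the theory of ensemble control establishes approximate
controllability with several unknown parameters~\cite{Li,Agrachev}. The optimal
cost, linear in the order, was obtained by Low, Yoder and Chuang~\cite{Low} for
one qubit with one amplitude error and exact pulse phases. To our knowledge no
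linear bound has been published for universal gates with several independent
errors. In this paper we prove such a bound for any dimension and any number of
errors, provided the controls are reversible. The gates are geometric in the
sense of Ref.~\cite{Zhu}, and the window of tolerated errors does not shrink as
the order grows.

We begin with the asymmetric SQUID qubit of Refs.~\cite{Falci,Zhu}. Its
Hamiltonian is $-\frac12{\bf B}\cdot\vec\sigma$, with
\begin{equation}\label{field}
{\bf B}=\{(E_1+E_2)\cos\phi,\;-(E_1-E_2)\sin\phi,\;E_{ch}(1-2n_x^e)\},
\qquad \phi=\pi\Phi/\Phi_0+\phi_0 .
\end{equation}
The flux $\Phi$ and the gate charge $n_x^e$ are the controls. The Josephson
energies $E_1\ne E_2$, the charging energy $E_{ch}$ and the flux offset
$\phi_0\approx0$ are static but uncertain, and $\tau_0$ is the nominal value of
$\hbar/(E_1+E_2)$. The change $\Phi\to\Phi+\Phi_0$, $n_x^e\to1-n_x^e$ reverses
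${\bf B}$ exactly, whatever the values of these four parameters. We shall use
the three settings $(\Phi/\Phi_0,n_x^e)=(0,\frac12)$, $(\frac12,\frac12)$,
$(0,\frac25)$, with fields ${\bf B}_1,{\bf B}_2,{\bf B}_3$, and their reverses.

More generally, consider a $D$-level system with finitely many settings
$\pm H_b(\theta)$, where the $H_b$ are traceless and real analytic in the
unknown errors $\theta=(\theta_1,\dots,\theta_d)$ near $\theta=0$. Put
$A_b=-\ii H_b\tau_0/\hbar\in\g=\mathfrak{su}(D)$. A \emph{sequence} $U$ is a
finite product of pulses $e^{tA_b(\theta)}$, with real $t$ independent of
$\theta$. Its length is $|U|=\sum|t|$ and its duration is $|U|\tau_0$. The
inverse of a sequence is again a sequence. We impose two conditions:

(I) The $A_b(0)$ generate the Lie algebra $\g$.

(II) If $v\in\mathbb R^d$ and $Y\in\g$ satisfy $\partial_vA_b(0)=[Y,A_b(0)]$
for all $b$, then $v=0$.

\noindent
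Condition (II) is what we mean by identifiable: no error acts, to first order,
as a mere change of basis. For the SQUID, (I) holds because ${\bf B}_1$ and
${\bf B}_2$ are not parallel. A change of basis preserves scalar products of
the fields, and to first order in $\phi_0$
\begin{equation}\label{gram}
|{\bf B}_{1,2}|^2=(E_1\pm E_2)^2,\qquad
{\bf B}_1\cdot{\bf B}_2=-4E_1E_2\phi_0,\qquad
|{\bf B}_3-{\bf B}_1|^2=E_{ch}^2/25 .
\end{equation}
These four quantities have independent differentials, so (II) holds as well.
Our main result is the following, where $|\theta|=\max_i|\theta_i|$.

\emph{Theorem. Under (I) and (II) there are constants $r>0$ and $C$ with the
following property. For every $W\in SU(D)$ and every integer $M\ge1$ there is a
sequence $U$ of at most $CM^C$ pulses such that}
\begin{equation}\label{main}
|U|\le CM,\qquad
\|U(\theta)-W\|\le(|\theta|/r)^{M+1}\quad\text{for all }|\theta|\le r .
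\end{equation}
\emph{At $\theta=0$ every eigenstate of $W$ evolves cyclically with zero
dynamical phase.}

In particular the error is below $\epsilon$ on the whole window
$|\theta|\le r/e$ after a time $O(\tau_0\ln(1/\epsilon))$. The difficulty is
that of order $M^d$ Taylor coefficients must be cancelled in a time of order
$M$. We produce them from a branching family of short loops. Most loops carry
only low powers of $\theta$, and they can be shrunk enough to make the total
length linear in $M$. The few loops that carry high powers are built from a
cycle whose phase depends on $\theta_i^N$ with $N$ large, and this keeps the
window from closing. The proof has six steps. It borrows group commutators from
the Solovay-Kitaev method~\cite{Dawson,Brown}, sums of conjugated weak pulses
from Fourier synthesis~\cite{Pryor}, Weierstrass division, and Newton iteration
on shrinking domains~\cite{Moser}. The new part is steps (ii)--(v).

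Let us fix the notation. For a series $f=\sum f_\alpha\theta^\alpha$ with
scalar, matrix or operator coefficients, put
$\|f\|_\rho=\sum\|f_\alpha\|\rho^{|\alpha|}$. This norm is submultiplicative,
increases with $\rho$, and bounds $\|f(\theta)\|$ for $|\theta|\le\rho$. For
$w\ge0$,
\begin{equation}\label{scale}
\|f\|_{\rho e^{-w}}\le e^{-wk}\|f\|_\rho
\quad\text{if all terms of $f$ have degree }\ge k,
\end{equation}
and the opposite inequality holds if all terms have degree $\le k$. The symbol
$O(\cdot)$ refers to this norm. Constants $C$ depend only on the family
$A_b(\theta)$ and may change from line to line. A series with coefficients in
$\g_{\mathbb C}=\mathfrak{sl}(D,\mathbb C)$ is called real if they lie in $\g$.
We write $\Ad(U)f=UfU^{-1}$ and $(\ad Y)f=[Y,f]$, and take a basis $Y_c$ of
$\g$ with $\sum_c(\ad Y_c)^2=-1$. We may assume $A_1(0)\neq0$, and choose the
basis of states so that $\omega(\theta)=\langle1|A_1(\theta)|2\rangle$ does not
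vanish at $0$.

Take a finite rooted tree with a sequence on each edge. Its length is the sum
of the edge lengths, and $U_v$ denotes the product of the edges from the root
to the vertex $v$. For complex coefficients $x=(x_{vb})$ define the
\emph{response} and the \emph{weight}
\begin{equation}
\cR(x)=\sum x_{vb}\Ad(U_v)A_b,\qquad
\|x\|_\rho=\sum|x_{vb}|\,\big(1+\|\Ad(U_v)A_b\|_\rho\big).
\end{equation}
For real $x$, multiply the factors $U_ve^{x_{vb}A_b}U_v^{-1}$ in depth-first
order. After cancelling adjacent inverses, each edge is traversed at most
twice. If $\|x\|_\rho\le1$, the resulting sequence $V(x)$ therefore satisfies
\begin{equation}\label{tour}
|V(x)|\le2\times(\text{length of the tree})+\|x\|_\rho,\qquad
\|V(x)-1-\cR(x)\|_\rho\le\|x\|_\rho^2 .
\end{equation}

(i) We first show that a sufficiently weak operation can be made by a very
short sequence. \emph{There are radii $r_0<R$ and a constant $C_0$ such that,
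for every real $f$ with $\|f\|_R\le1$, every integer $n\ge1$ and every
$0<\mu\le e^{-C_0n^3}$, some sequence of at most $C^n$ pulses obeys}
\begin{equation}\label{short}
|U|\le2^{-n},\qquad \|U-1-\mu f\|_{r_0}\le2^{-n}\mu .
\end{equation}

Consider the real Lie polynomials in the $A_b(\theta)$, modulo terms of degree
two in $\theta$. By (I) their constant terms fill $\g$. Those with zero
constant term form an $\ad\g$-invariant subspace of $\g\otimes(\mathbb R^d)^*$.
Since $\g_{\mathbb C}$ is simple, this subspace has the form
$\g\otimes\mathcal V$. Suppose $\mathcal V$ annihilated some $v\ne0$. Then
$P(0)\mapsto\partial_vP(0)$ would be a well-defined derivation of $\g$, hence
an inner one, contrary to (II). So there are Lie polynomials $P_c$ and $P_{ic}$
whose expansions begin with $Y_c$ and $\theta_iY_c$, respectively.

Any $f$ can be written as $f(0)+\sum_i\theta_if_i$ with
$\|f(0)\|+R\sum_i\|f_i\|_R=\|f\|_R$, and
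$\theta_if_i=-\sum_c[\theta_iY_c,[Y_c,f_i]]$. Expand $f(0)$ in the $Y_c$ and
replace these by $P_c$, and replace $\theta_iY_c$ by $P_{ic}$. The change is at
most $CR\|f\|_R$. We now fix $R$ so small that a Neumann series removes this
error, which gives exactly
\begin{equation}\label{liediv}
f=\sum_cy_cP_c+\sum_{i,c}[P_{ic},f_{ic}],\qquad
\sum|y_c|+\sum\|f_{ic}\|_R\le C\|f\|_R ,
\end{equation}
with real $y_c$ and $f_{ic}$. We also take $R$ so small that $\omega$ and
$\sum_b(\ad A_b)^2$ have inverses of finite $R$-norm. The latter is invertible
at $0$ because, by (I), no nonzero element of $\g$ commutes with all $A_b(0)$.

Apply Eq.~(\ref{liediv}) $n+1$ times. The remainder has only terms of degree
$\ge n+1$, and $R$-norm at most $C_1^{n+1}$ with $C_1\ge1$. On the radius
$r_0=R/2C_1$ it is at most $2^{-n-1}$. The rest of $f$ is a sum of at most
$C^n$ terms $yQ$, where $|y|\le C^n$ and $Q$ is an iterated bracket of
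$h\le Cn$ of the $A_b$. In $Q$, replace each $A_b$ by $e^{tA_b}$ and each
bracket by a group commutator, reversing one of the $A_b$ if $y<0$. This gives
at most $4^h$ pulses, whose product is $1+t^h\operatorname{sgn}(y)Q$ plus
higher powers of $t$. The product has $R$-norm at most $e$ for complex
$|t|\le t_0=4^{-h}/\max_b\|A_b\|_R$. By Cauchy's estimate the higher powers
contribute at most $2e(t/t_0)^{h+1}$ for $t\le t_0/2$. With $t=|y\mu|^{1/h}$ we
thus obtain $1+\mu yQ$ up to $e^{Cn^2}t\mu$, where $t\le(C^n\mu)^{1/Cn}$.
Multiply these sequences together. The cross terms are at most $C^n\mu^2$ and
the length is at most $C^n\max t$, so Eq.~(\ref{short}) holds when $C_0$ is
large.

(ii) Next we construct the basic cycle. From now on $r_0/4\le\rho\le r_0$,
$N\ge1$ is a power of two, $n\ge n_0$ with $n_0$ a large constant, and
$\delta=2^{-n}\le1/N$. Put $z_i=(\theta_i/\rho)^N$ and
$X=\frac\ii2(|1\rangle\langle1|-|2\rangle\langle2|)$. \emph{For each $i$ there
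are a sequence $G$ and a number $\mu\in[e^{-Cn^3},\delta^2]$ with}
\begin{equation}\label{cycle}
\|G-1-\mu(1+\delta z_i)X\|_\rho\le C\mu\delta^2,\qquad
|G|\le\ell:=\begin{cases}\delta,&N=1,\\ e^{Cn^3},&N>1.\end{cases}
\end{equation}

For $N=1$ this is step (i) with $2n$ in place of $n$, since
$\|(1+\delta z_i)X\|_R\le C$. For $N>1$, complete $X=X_3$ to a triple with
$[X_1,X_2]=X_3$ and cyclic permutations. Let $s=2^{-C_2n}$, with an integer
$C_2\ge3$. Using step (i) with accuracy $s$ and repeating the sequence at most
$e^{Cn^3}$ times, we obtain $1+s[yX_c+O(s)]$ for $y=1$ and for
$y=\theta_i/\rho$. Suppose we have $1+s(yX_c+e_c)$ for $c=1,2,3$, where $y$ is
a monomial with $\|y\|_\rho=1$ and $\|e_c\|_\rho\le\varepsilon\le1$. The group
commutator of the first two, repeated $1/s$ times, equals
$1+s[y^2X_3+O(\varepsilon+s)]$, and similarly for the other pairs. Each such
doubling multiplies the length by at most $4/s$. After $\log_2N\le n$ doublings
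the error is at most $C^{n+1}s$, with $C$ independent of $C_2$, and this is
below $\delta$ if $C_2$ is large. Multiplying the resulting
$1+s[z_iX+O(\delta)]$ by $1/\delta$ copies of $1+s[X+O(s)]$ gives
Eq.~(\ref{cycle}) with $\mu=s/\delta$.

(iii) Repetitions of this cycle let us multiply a response by a high power of
$\theta_i$. \emph{For each $i$ there are series $Z_i=z_i+O(\delta)$ and
$\tilde Y_{ic}=\omega Y_c+O(\delta)$ with the following property. For each $c$
and each integer $a\ge1$ there are sequences $g',g''$ of length at most
$Ca\ell$, and a number $\eta\ge e^{-Cn^3a}$, such that
$\|\Ad g'\|_\rho,\|\Ad g''\|_\rho\le2$ and}
\begin{equation}\label{mult}
\mathcal M_{ic}:=\eta^{-1}\big[(\Ad g'-1)+\ii(\Ad g''-1)\big]
=Z_i^a\ad\tilde Y_{ic}+O(e^{-20da}).
\end{equation}

By Eq.~(\ref{cycle}),
$\mathcal K=(\Ad G-1)/\mu=(1+\delta z_i)\ad X+O(\delta^2)$. On $\g_{\mathbb C}$
the operator $\ad X$ is diagonalizable, with eigenvalues among
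$\pm\ii,\pm\ii/2,0$. The eigenvalue $\ii$ is simple, and its projection
$\mathcal P_0$ satisfies $\mathcal P_0A_1=\omega|1\rangle\langle2|$. Let $\chi$
be the polynomial of degree nine with $\chi(\ii)=0$, $\chi'(\ii)=-\ii$ and
double zeros at the other four values. Then
\begin{equation}
\mathcal Z=\chi(\mathcal K)/\delta=z_i\mathcal P_0+O(\delta).
\end{equation}
Integrating the resolvent of $\mathcal K$ over a circle of radius $1/4$ about
$\ii$ gives a series $\mathcal P=\mathcal P_0+O(\delta)$. At each $\theta$ it
is a projection of rank one that commutes with $\mathcal Z$. Hence
$\mathcal Z\mathcal P=Z_i\mathcal P$ with the scalar
$Z_i=\operatorname{tr}(\mathcal Z\mathcal P)=z_i+O(\delta)$, while
$\mathcal Z(1-\mathcal P)=O(\delta)$. It follows that
$\mathcal Z^a=Z_i^a\mathcal P+O((C\delta)^a)$.

Since $\g_{\mathbb C}$ is simple, some fixed polynomial $\mathcal Q_c$ in the
operators $\ad Y_{c'}$ maps $|1\rangle\langle2|$ to $Y_c$. Replace each
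$\ad Y_{c'}$ by $(\Ad U_{c'}-1)/\mu'$, with $U_{c'}=1+\mu'[Y_{c'}+O(\delta)]$
and $\mu'\ge e^{-Cn^3}$ from step (i). This gives
$\tilde{\mathcal Q}_c=\mathcal Q_c+O(\delta)$. With
$\tilde Y_{ic}=\tilde{\mathcal Q}_c\mathcal PA_1=\omega Y_c+O(\delta)$ we have
\begin{equation}
\tilde{\mathcal Q}_c\mathcal Z^aA_1=Z_i^a\tilde Y_{ic}+O((C\delta)^a).
\end{equation}
The left side is a combination of the terms $\Ad(VG^t)A_1$, where
$0\le t\le9a$ and $V$ runs over a bounded number of products of the $U_{c'}$.
It is therefore the response $\cR(x)$ of a tree of length at most $Ca\ell$,
with $\|x\|_\rho\le e^{Cn^3}(C\delta^{-1}\mu^{-9})^a\le e^{Cn^3a}$. Take
$g'=V(\eta\operatorname{Re}x)$ and $g''=V(\eta\operatorname{Im}x)$. By
Eq.~(\ref{tour}), $\mathcal M_{ic}=\ad\cR(x)+O(\eta\|x\|_\rho^2)$. The claim
follows with $\eta=e^{-C_3n^3a}$ when $C_3$ and $n_0$ are large.

(iv) We now use these multipliers to enlarge a tree. Call a tree a
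\emph{$(k,\rho,\Gamma)$-corrector} if for every $\g_{\mathbb C}$-valued
polynomial $f$ of degree $\le k$ there is an $x$ with
$\|\cR(x)-f\|_\rho\le\frac12\|f\|_\rho$ and $\|x\|_\rho\le\Gamma\|f\|_\rho$. Let
$\Pi_k$ be the truncation to degree $\le k$. For every series $h$ of finite
norm, a corrector provides an $x$ with
\begin{equation}\label{exact}
\Pi_k[\cR(x)-h]=0,\qquad\|\cR(x)-h\|_\rho\le2\|h\|_\rho,\qquad
\|x\|_\rho\le2\Gamma\|h\|_\rho .
\end{equation}
Indeed, put $h_0=h$, choose $x_l$ for $\Pi_kh_l$, and set
$h_{l+1}=\Pi_kh_l-\cR(x_l)$. Then $\|h_l\|_\rho\le2^{-l}\|h\|_\rho$, and
$x=\sum x_l$ has $\cR(x)=h-\sum_l(1-\Pi_k)h_l$.

Put $\kappa=1/(16d)$ and $q=1+2d(D^2-1)$. \emph{There are constants $C_*$ and
$k_0$ such that, for $k\ge k_0N$, any $(k,\rho,\Gamma)$-corrector yields a}
\begin{equation}\label{step}
\big((1+\kappa)k,\ \rho e^{-w},\ \Gamma e^{Cn^3k/N}\big)\text{-corrector},
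\qquad w=C_*(1/k+\delta/N).
\end{equation}
\emph{It consists of $q$ copies of the old tree and $q-1$ new edges, each of
length at most $Ck\ell$.}

Take $a=\lfloor k/(4dN)\rfloor$, so that $k/(8d)\le Na\le k/(4d)$. Keep one
copy of the old tree at the root. For each $i$ and $c$, attach to the root the
edges $g'$ and $g''$ of step (iii), each followed by a further copy. The new
tree has all responses $\cR_0+\sum\mathcal M_{ic}\cR_{ic}$, where $\cR_0$ and
$\cR_{ic}$ are arbitrary responses of the old one. Write $\rho'=\rho e^{-w}$.
We shall arrange that $wN\le1$; given this, the constants $C$ below do not
depend on $C_*$.

We need to divide by the $Z_i$. Let $T_0$ keep the monomials in which all
exponents are below $N$. Let $T_i$ keep those in which $\theta_i$ is the first
variable with exponent $\ge N$, and divide them by $z_i$. Then
$h=T_0h+\sum z_iT_ih$. For $\varrho=\rho$ or $\rho'$, with
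$\zeta=\|z_i\|_\varrho\in[1/e,1]$, we have
$\|T_0h\|_\varrho+\zeta\sum\|T_ih\|_\varrho=\|h\|_\varrho$. The operator
$T=\sum(Z_i-z_i)T_i$ has norm $O(\delta)$ on both radii. Putting
$\tilde h=(1+T)^{-1}h$ we get exactly $h=T_0\tilde h+\sum Z_iT_i\tilde h$, with
$\|\tilde h\|_\varrho\le e^{C\delta}\|h\|_\varrho$.

Let $f$ have degree $\le(1+\kappa)k$ and $\|f\|_{\rho'}=1$. Dividing $da$ times
gives
\begin{equation}\label{div}
f=\sum_{|\beta|<da}Z^\beta u_\beta+\sum_{|\beta|=da}Z^\beta u_\beta,\qquad
\sum_{|\beta|\le da}\zeta^{|\beta|}\|u_\beta\|_\varrho
\le e^{C\delta a}\|f\|_\varrho ,
\end{equation}
where the $u_\beta$ with $|\beta|<da$ are polynomials of degree below $dN$.
Call the first sum $f_0$. In the second sum each $\beta$ has a component
$\ge a$, so this sum has the form $\sum_iZ_i^af_i$. Note that
$\|Z_i\|_\varrho\le\zeta e^{C\delta}$. We use Eq.~(\ref{div}) on the radius
$\rho'$ for $f_0$ and on the radius $\rho$ for $f_i$, and pass between the
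radii by the degree bounds on $u_\beta$ and $f$. This gives
\begin{equation}\label{parts}
\|f_0\|_\rho\le e^{C\delta a+wdNa}\le e^{C\delta a+wk/4},\qquad
\|f_i\|_\rho\le e^{C\delta a+(1+\kappa)wk}.
\end{equation}
The operator $\sum_c\ad\tilde Y_{ic}\ad Y_c=-\omega+O(\delta)$ has a bounded
inverse. Thus $f_i=\sum_c[\tilde Y_{ic},f_{ic}]$ with
$\|f_{ic}\|_\rho\le C\|f_i\|_\rho$.

Choose $\cR_0$ and $\cR_{ic}$ from Eq.~(\ref{exact}) for $f_0$ and $f_{ic}$.
The new response differs from $f$ by
\begin{equation}
(\cR_0-f_0)+\sum Z_i^a[\tilde Y_{ic},\cR_{ic}-f_{ic}]
+\sum(\mathcal M_{ic}-Z_i^a\ad\tilde Y_{ic})\cR_{ic}.
\end{equation}
By Eqs.~(\ref{scale}), (\ref{mult}) and (\ref{parts}), the three parts have
$\rho'$-norms at most
\begin{equation}
2e^{C\delta a-3wk/4},\qquad Ce^{C\delta a-w(Na-\kappa k)},\qquad
Ce^{C\delta a+2wk-20da}.
\end{equation}
Since $Na\ge2\kappa k$ and $wk\le k/N\le8da$, their sum is at most
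$Ce^{C\delta a-\kappa wk}+Ce^{(C\delta-4d)a}$. Now $wk\ge C_*(1+\delta a)$, so
a large $C_*$ makes the first term at most $1/4$. Large $k_0$ and $n_0$ then
give $wN\le1$ and make the second term at most $1/4$. The weight is at most
$C\eta^{-1}\Gamma e^{C\delta a+2wk}\le\Gamma e^{Cn^3k/N}$, which proves
Eq.~(\ref{step}).

(v) At this stage we can build a corrector whose length is linear in the degree
and whose weight grows at an arbitrarily small exponential rate. \emph{There is
an $N_0\ge64$ such that, for every power of two $N\ge N_0$, every $K\ge N^3$
and every $\rho\in[r_0/4,r_0/2]$, there is a}
\begin{equation}\label{corr}
\big(K,\rho,e^{K/\sqrt N}\big)\text{-corrector of length at most }Ke^{C\ln^3N}.
\end{equation}

We start from bounded degree. Each $h=\theta^\alpha Y_c$ with $|\alpha|\le2k_0$
equals $\sum_b[f_b,A_b]$, where
$f_b=-\ad A_b\,[\sum_{b'}(\ad A_{b'})^2]^{-1}h$ is real and has bounded
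$R$-norm. Step (i) gives sequences $U_b$ with
$\mu^{-1}\sum_b(\Ad U_b-1)A_b=h+O(2^{-n})$. For large $n$, the tree with all
these edges attached to the root is a $(2k_0,\varrho,e^{Cn^3})$-corrector for
every $\varrho\in[r_0/4,r_0]$. Its length is at most $C2^{-n}$.

Put $K_j=K(1+\kappa)^{-j}$. Let $J$ be the last index with $K_J\ge k_0$, and
$j_0$ the first with $(1+\kappa)^{j_0}\ge N$. For large $N_0$ we have
$K_{j_0}\ge K/2N\ge k_0N$ and $j_0<J$. Fix a large integer $L\ge n_0$ with
$2^L\ge2q$. Begin at level $J$ with the above tree for $n=LJ$. Pass from level
$j$ to level $j-1$ by step (iv), with $k=K_j$ and with $(N,n)$ there taken to
be
\begin{equation}
(1,\,Lj)\quad\text{for }j>j_0,\qquad(N,\,\log_2N)\quad\text{for }j\le j_0 .
\end{equation}
The sum of the exponents $w$ is at most
$C_*[(1+\kappa)/(\kappa k_0)+j_0/N^2+\sum_{j>j_0}2^{-Lj}]$, which is below
$\ln2$ for large $k_0$ and $N_0$. We may therefore end on the radius $\rho$
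with all radii at most $r_0$. Because $j_0\le C\ln N$ and $J\le C\ln K$, the
length and the weight obey
\begin{align}
\text{length}&\le\sum_{j\le j_0}q^jKe^{C\ln^3N}
+CK\sum_{j>j_0}q^j2^{-Lj}+Cq^J2^{-LJ}\le Ke^{C\ln^3N},\\
\ln\Gamma&\le C\sum_{j\le j_0}K_j\frac{\ln^3N}{N}+C\sum_{j>j_0}j^3K_j+CJ^3
\le CK\frac{\ln^3N}{N}+C\ln^3K .
\end{align}
The last expression is below $K/\sqrt N$ for large $N_0$, and Eq.~(\ref{corr})
follows. Every call of step (i) has $n\le C\ln K$, so the tree contains at most
$K^Ce^{C\ln^3N}$ pulses and vertices.

(vi) Finally we correct the gate in $S$ rounds, $l=0,\dots,S-1$. Put
$m_l=m_0(4/3)^l$ and $\nu_l=\min(l+1,S-l)$. Let $N^{(l)}$ be the least power of
two that is at least $N_0\nu_l^4$, and set
\begin{equation}
K^{(l)}=m_l\sqrt{N^{(l)}}/8,\qquad
\rho_0=r_0/2,\qquad\rho_{l+1}=\rho_l\exp\big(-4/\sqrt{N^{(l)}}\big).
\end{equation}
Since $\sum\nu_l^{-2}\le\pi^2/3$, all $\rho_l$ exceed $r:=r_0/4$ when $N_0$ is
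large. A large constant $m_0$ ensures $K^{(l)}\ge(N^{(l)})^3$ for all $l$ and
$S$. We construct sequences $U_l$ with $U_l^{-1}W=e^{f_l}$, where $f_l$ is real
and $\|f_l\|_{\rho_l}\le e^{-m_l}$. To obtain $U_0$, write $W=e^Y$ with
$Y\in\g$ and $\|Y\|\le C$. Step (i) with a fixed large $n$ gives
$1+\mu[Y+O(2^{-n})]$, where we take $1/\mu$ to be an integer, and $1/\mu$
repetitions give $W+O(2^{-n})$ at bounded length.

In round $l$, drop the index and take the corrector (\ref{corr}), for which
$\Gamma=e^{m/8}$. Solve Eq.~(\ref{exact}) for each $\theta^\alpha Y_c$ with
$|\alpha|\le K$. We may replace $x$ by its real part, since this amounts to
taking anti-Hermitian parts of the coefficients of $\cR(x)$. Extending linearly
to the real polynomials $h$ of degree $\le K$, we get real coefficients $x(h)$
with
\begin{equation}
\Pi_K\cR(x(h))=h,\qquad\|\cR(x(h))\|_\rho\le C\|h\|_\rho,\qquad
\|x(h)\|_\rho\le Ce^{m/8}\|h\|_\rho .
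\end{equation}
On the ball $\|h\|_\rho\le2e^{-m}$, Eq.~(\ref{tour}) gives
$\ln V(x(h))=\cR(x(h))+\mathcal N(h)$, where $\mathcal N(h)$ is real,
continuous in $h$, and of norm at most $Ce^{-7m/4}\le e^{-m}$. The map
$h\mapsto\Pi_K[f-\mathcal N(h)]$ thus sends this finite-dimensional ball into
itself, and has a fixed point by Brouwer's theorem. For the corresponding
sequence $V$ we have $\Pi_K\ln V=\Pi_Kf$. Put $U_{l+1}=U_lV$. Then
$f_{l+1}=\ln(V^{-1}e^f)$ has no terms of degree $\le K$, and
$\|f_{l+1}\|_\rho\le Ce^{-m}$. By Eq.~(\ref{scale}),
\begin{equation}
\|f_{l+1}\|_{\rho_{l+1}}\le Ce^{-m}e^{-4K/\sqrt N}=Ce^{-3m/2}\le e^{-4m/3},
\end{equation}
which closes the induction.

Take the least $S\ge1$ with $m_{S-1}\ge M$, and let $U=U_S$. As
$K^{(S-1)}\ge M$, the series $U-W=W(e^{-f_S}-1)$ has no terms of degree
$\le M$, and its $r$-norm is at most one. This is the error bound in
Eq.~(\ref{main}). With $u=S-l$ we have $N^{(l)}\le2N_0u^4$, so
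\begin{equation}
|U|\le C+Cm_S\sum_{u\ge1}(3/4)^u\exp\big[C\ln^3(2N_0u^4)\big]\le CM .
\end{equation}
Since $S\le C\ln(2M)$, $K^{(l)}\le CM$ and $N^{(l)}\le CS^4$, the number of
pulses is at most $CM^C$. This proves Eq.~(\ref{main}).

We now show that the gate is geometric. We use the known link between amplitude
robustness and vanishing dynamical phase~\cite{Kondo}. Replace every $A_b$ by
$(1+\lambda)A_b$. At $\theta=\lambda=0$, the dynamical phase of an initial
state $|\psi\rangle$ is
\begin{equation}\label{dyn}
\gamma_d=-\frac1\hbar\int\langle\psi(t)|H(t)|\psi(t)\rangle dt
=-\ii\langle\psi|W^{-1}\partial_\lambda U|\psi\rangle .
\end{equation}
If the family with parameters $(\theta,\lambda)$ still satisfies (II), we apply
the construction to it, and then $\partial_\lambda U=0$. Otherwise, as (II)
holds for $\theta$ alone, there are $v$ and $Y$ with
$A_b+\partial_vA_b=[Y,A_b]$ at $0$ for all $b$. Then
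$\partial_\lambda U+\partial_vU=[Y,W]$, and $\partial_vU=0$ by
Eq.~(\ref{main}). So $W^{-1}\partial_\lambda U=W^{-1}YW-Y$, whose expectation
vanishes in every eigenstate of $W$. In both cases $\gamma_d=0$, and each
eigenphase of $W$ is the AA phase of a closed path in projective Hilbert space.
This completes the proof of the theorem.

The operation time cannot be improved in order whenever the errors include a
common rescaling by $1+\lambda$, $|\lambda|\le\lambda_0<1$, as they do for the
SQUID. The argument is a polynomial bound in the spirit of Ref.~\cite{Low}. It
applies to any time dependence of the controls, adiabatic or not. Let
$\Lambda=\hbar^{-1}\int\|H(t)\|dt$ at the nominal parameters. If $W$ is not a
multiple of the identity, there are orthonormal $\psi,\psi'$ with
$\Delta=|\langle\psi'|W^\dagger|\psi\rangle|>0$. The function
$F(\lambda)=\langle\psi'|W^\dagger U(\lambda)|\psi\rangle$ has $|F(-1)|=\Delta$,
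and $|F^{(k)}|\le\Lambda^k$ on the real axis by the Dyson expansion.
Cancellation through order $M$ thus requires $\Delta\le\Lambda^{M+1}/(M+1)!$,
and so $\Lambda\ge(M+1)\Delta^{1/(M+1)}/e$. Suppose instead that the gate
error, even up to a global phase, is at most $\epsilon$ for
$|\lambda|\le\lambda_0$. Then $|F|\le\epsilon$ there. By the extremal property
of Chebyshev polynomials, a polynomial of degree below $k$ is, at $\lambda=-1$,
at most $(2/\lambda_0)^k$ times its maximum modulus on this window. Applied to
the Taylor polynomial of $F$, this gives
$\Delta\le(2/\lambda_0)^k\epsilon+2(2\Lambda)^k/k!$. The last term is at most
$\Delta/2$ for $k=\lceil4e\Lambda+\log_2(4/\Delta)\rceil$, whence
\begin{equation}\label{lower}
4e\Lambda\ge\frac{\ln(\Delta/2\epsilon)}{\ln(2/\lambda_0)}-\log_2(8/\Delta).
\end{equation}
For bounded fields and a small enough fixed window, the least duration of such
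a gate is therefore $\Theta(\tau_0\ln(1/\epsilon))$. Asking for a geometric
gate costs at most a constant factor.

Conditional gates are obtained in the same way. Consider a chain of SQUID
qubits whose neighbours interact through $J_j\sigma_z^j\sigma_z^{j+1}$. We
assume that each coupling can be switched between $0$ and $\pm J_j$, with
$J_j\neq0$ uncertain. A variable electrostatic transformer has been proposed as
a coupler of either sign~\cite{Averin}. We turn the couplers on only when all
gate charges are $1/2$. Differences of the available settings isolate each
single-qubit term and each coupling. Local fields and Ising couplings on a
connected chain generate the full algebra, so (I) holds. Traces of products of
these terms give $J_j^2$ and the quantities (\ref{gram}) of every qubit, so
(II) holds too. Hence the controlled phase shift, the XOR gate and any other
gate on the chain are realized geometrically, up to a global phase, in the
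optimal time, with all these parameters unknown at once. The constants $r$ and
$C$ depend on the number of qubits.

Condition (II) cannot simply be dropped. If it fails with $Y\ne0$, every
sequence has $\partial_vU(0)=[Y,U(0)]$, so a gate that does not commute with
$Y$ is not robust even to first order. Apart from this change of basis, no
error model is needed. Assume only (I), and let $\theta$ range over a linear
complement of $\{([Y,A_b(0)])_b:Y\in\g\}$ in the space of all tuples of
elements of $\g$. The family $A_b(0)+\theta_b$ satisfies (II). By the inverse
function theorem, every nearby tuple equals $e^Y[A_b(0)+\theta_b]e^{-Y}$ with
small $Y$ and $\theta$. So for \emph{arbitrary} small static errors in the
$H_b$, our sequences give $e^YWe^{-Y}$ within $\epsilon$ in a time
$O(\tau_0\ln(1/\epsilon))$, with the same $Y$ for all gates.

The result has two limitations. First, it requires exact reversal of the
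Hamiltonian. An unknown offset charge, or the fixed capacitive coupling used in
Ref.~\cite{Zhu}, cannot be reversed by the controls, and we do not prove the
linear bound in their presence. Second, it is a scaling law for the closed
finite-level model with ideal switching. The constants are large, the sequences
contain very short pulses, and we do not claim that they outperform low-order
gates at present coherence times.

In conclusion, nonadiabatic geometric gates can suppress any finite number of
identifiable static errors in reversible controls exponentially in the
operation time, on a fixed window. When the overall energy scale is among the
unknowns, no gate with bounded fields, geometric or dynamical, does better than
exponentially.

\end{document}
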